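\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\SSn}{\mathbb{S}^{n-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\as}{\operatorname{as}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bfseries A short proof of the surface area deviation bound\\ for smooth convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grote, Th\"ale and Werner bounded the surface area deviation between a smooth convex body and a suitable polytope with $N$ vertices, in arbitrary position, in terms of a $p$-affine surface area. A short proof of their theorem is given, with the same dependence on the body, the dimension and $N$, and with an explicit constant. It needs neither a Blaschke--Petkantschin formula nor any known asymptotics for random polytopes. The dependence on the dimension comes from superposing independent Poisson processes on a paraboloid.
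\end{abstract}

\section{Introduction and result}

\subsection{Introduction}

How well a smooth convex body in $\RR^n$ can be approximated by a polytope with $N$ vertices is a classical question of convex geometry. For volume and surface area the error has order $N^{-2/(n-1)}$, and this order is attained by the convex hull of random boundary points, see \cite{BFH,Mueller,Reitzner,SW}. The dependence on the dimension is more delicate, and it changes when the polytope is allowed to cross the boundary of the body.

Ludwig, Sch\"utt and Werner \cite{LSW} discovered that a slight dilation of a random polytope inscribed in the ball reduces the volume error by a factor of order $n$. Their result was carried over to smooth bodies in \cite{GW}, to the surface area deviation from the ball in \cite{HSW}, and to the other intrinsic volumes of the ball in \cite{BHK}. The surface area deviation from a general smooth body was treated by Grote, Th\"ale and Werner \cite{GTW}. Their proof integrates over the facets with a Blaschke--Petkantschin formula and uses moments of random simplices, the exact asymptotics of \cite{Mueller,Reitzner} and Minkowski's integral formula. The factor $n$ is gained when two explicitly evaluated terms nearly cancel.

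The purpose of this note is to prove the theorem of \cite{GTW} without any of these computations. We use Cauchy's projection formula, the Poisson limit theorem and elementary convexity.

\subsection{Result}

Let $K\subset\RR^n$, $n\ge2$, be a convex body of class $C^2_+$. Thus $\partial K$ is a $C^2$ hypersurface whose Gaussian curvature $\kappa$ is everywhere positive. We write $\nu(x)$ for the outer unit normal at $x\in\partial K$ and $\cH^k$ for the $k$-dimensional Hausdorff measure. The surface area deviation of two convex bodies $L$ and $M$ is
$$
\Delta_s(L,M):=\cH^{n-1}(\partial(L\cup M))-\cH^{n-1}(\partial(L\cap M)).
$$
If the origin is an interior point of $K$, the $p$-affine surface area of $K$ for $p=n$ is the total mass $\as_n(K):=\mu(\partial K)$ of the measure
\begin{equation}\label{eq:mu}
\mu(\dint x):=\frac{\kappa(x)^{1/2}}{\langle x,\nu(x)\rangle^{(n-1)/2}}\,\cH^{n-1}(\dint x).
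\end{equation}
The following is \cite[Theorem 1]{GTW}, with a numerical value for the absolute constant.

\begin{thm}\label{thm:main}
Let $K\subset\RR^n$, $n\ge2$, be a convex body of class $C^2_+$ with the origin in its interior. There is $N_K\in\NN$ such that for every $N\ge N_K$ some polytope $P$ with exactly $N$ vertices satisfies
$$
\Delta_s(K,P)\le 200\,n\,N^{-\frac2{n-1}}\,\as_n(K)^{\frac2{n-1}}\,\cH^{n-1}(\partial K).
$$
\end{thm}

For the ball, Theorem \ref{thm:main} gives the upper bound of \cite{HSW}. Recently, Gorodzha, Hoehner and Kur \cite{GHK} improved the volume bound of \cite{LSW} by a further factor of order $\sqrt n$ and showed that this is optimal. They also obtain such a gain for the surface area deviation. Their method is a finer analysis of the facets of a random polytope inscribed in the sphere. The argument below does not recover this additional factor.

The idea of the proof is as follows. In suitable units, the boundary of a random inscribed polytope lies at a depth of order at most $n$ below $\partial K$. A dilation removes the typical depth, so only the fluctuations matter. Multiplying the number of points by $k$ multiplies all depths by $k^{-2/(n-1)}$, which is $1-O(1/n)$ for fixed $k$. On the other hand, it gives $k$ independent chances to cover a given point. Hence the relative fluctuations are $O(1/n)$. Surface area involves lines as well as points, and these are handled by one more observation: a convex set that meets two opposite half-lines contains their common endpoint.

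Several ingredients are borrowed. The dilated random polytope comes from \cite{LSW}, and the choice of $\mu$ from \cite{GTW}. Splitting a sample into independent parts is the threshold argument of Bollob\'as and Thomason \cite{BT}, which is applied to random convex hulls in \cite{HLO}. Projection formulas and approximation by a paraboloid are used for random inscribed polytopes in \cite{BFH}, and parabolic Poisson limits are developed in \cite{CSY}. The orthant argument for tail bounds is standard, compare \cite{BFH,SW}. Our contribution is to replace the facet computations by Proposition \ref{prop:model} and Lemma \ref{lem:cauchy}.

These two statements are proved in Section \ref{sec:aux}. Section \ref{sec:proof} deduces Theorem \ref{thm:main} from them.

\section{Auxiliary results}\label{sec:aux}

From now on $d:=n-1$, $S(L):=\cH^d(\partial L)$, and $e_1$ is the first unit vector of $\RR^d$.

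\subsection{Concentration for random points on a paraboloid}

If a finite set meets all $2^d$ open orthants of $\RR^d$, then no linear functional is positive on it, so its convex hull contains $0$. We call this the \emph{orthant criterion}.

Let $\eta$ be a Poisson process of intensity one on $\RR^d$. Lift its points to the paraboloid and let $g$ describe the lower boundary of their convex hull, that is,
$$
g(w):=\inf\Big\{\sum_i\alpha_i|z_i|^2:\ w=\sum_i\alpha_iz_i\text{ is a finite convex combination of points }z_i\in\eta\Big\}.
$$
Almost surely the convex hull of $\eta$ is $\RR^d$, and $g$ is finite, non-negative and convex. Put
$$
U:=g(0)\qquad\text{and}\qquad V:=\inf_{\alpha\in\RR}g(\alpha e_1).
$$

\begin{prop}\label{prop:model}
There is a number $m\in(0,4d]$, depending only on $d$, such that
$$
\EE\big[\max\{U,m\}-\min\{V,m\}\big]\le80.
$$
\end{prop}

\begin{proof}
Let $m$ be a median of $U$. It is positive because $U\ge\min_{z\in\eta}|z|^2>0$. If $\eta$ meets each of the $2^d$ open cubes into which the coordinate hyperplanes divide $(-2,2)^d$, then $U\le4d$ by the orthant criterion. This fails with probability at most $2^de^{-2^d}<1/2$, so $m\le4d$.

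For $k\in\NN$ let $\eta_1,\ldots,\eta_k$ be independent copies of $\eta$. Let $g_1,\ldots,g_k$ be their functions, and let $G$ be the function of their union. Then $G$ is convex and $G\le g_i$ for every $i$. The union is a Poisson process of intensity $k$, so it is distributed as $k^{-1/d}\eta$. Therefore $G(0)$ is distributed as $k^{-2/d}U$, and
\begin{equation}\label{eq:upper}
\PP(U>k^{2/d}m)=\PP(G(0)>m)\le\PP(U>m)^k\le2^{-k}.
\end{equation}

Next put $t:=k^{-2/d}m$. Let $p$ be the probability that $g<t$ somewhere on the half-line $\{\alpha e_1:\alpha\ge0\}$. By symmetry, the opposite half-line gives the same probability. If some $g_i$ drops below $t$ on the first half-line and some $g_j$ does so on the second, then $G(0)<t$ by convexity. Hence
$$
\tfrac12\le\PP(U\ge m)=\PP(G(0)\ge t)\le2(1-p)^k\le2e^{-kp}.
$$
Thus $p\le(\ln4)/k$, and
\begin{equation}\label{eq:lower}
\PP(V<k^{-2/d}m)\le2p\le3/k.
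\end{equation}

It remains to integrate these tails. For $y\ge1$ take $k=\lfloor y^{d/2}\rfloor$ in \eqref{eq:upper}, and for $0<y\le1$ take $k=\lfloor y^{-d/2}\rfloor$ in \eqref{eq:lower}. Substituting $w=y^{d/2}$ in the first integral below and using $2/d-1\le1$, we obtain
\begin{align*}
\EE\max\{U,m\}-m&\le m\int_1^\infty2^{1-y^{d/2}}\,\dint y\le\frac{4m}d\int_1^\infty w\,2^{-w}\,\dint w\le\frac{8m}d,\\
m-\EE\min\{V,m\}&\le m\int_0^16y^{d/2}\,\dint y\le\frac{12m}d.
\end{align*}
The sum is at most $20m/d\le80$.
\end{proof}

\subsection{A tool from integral geometry}

Let $K$ be as in Theorem \ref{thm:main}. Since $K$ is strictly convex, each tangent line $\ell$ touches it at a single point $x(\ell)$. If $L$ is a compact convex set containing the origin, and $F$ is a tangent line or a boundary point of $K$, define
$$
r_L(F):=\max\{r\ge0:\ rF\text{ meets }L\}.
$$

\begin{lem}\label{lem:cauchy}
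There is a measure $\tau$ of total mass $S(K)$ on the tangent lines of $K$ with the following property. For every $\theta\in(0,1]$ and every convex body $Q\subset K$ with the origin in its interior,
$$
\Delta_s(\theta K,Q)\le2d\int\Big[\max\{\theta,r_Q(\ell)\}-\min\{\theta,r_Q(x(\ell))\}\Big]\,\tau(\dint\ell).
$$
\end{lem}

\begin{proof}
Let $L$ be a convex body with the origin in its interior, and let $\rho_L(u,\cdot)$ be the radial function of its orthogonal projection $L|u^\perp$. Cauchy's formula \cite[Section 5.3]{Schneider} and polar coordinates give
\begin{align*}
S(L)&=\frac1{\cH^d(\BB^d)}\int_{\SSn}\cH^d(L|u^\perp)\,\cH^d(\dint u)\\
&=\frac1{d\,\cH^d(\BB^d)}\int_{\SSn}\int_{\SSn\cap u^\perp}\rho_L(u,v)^d\,\cH^{d-1}(\dint v)\,\cH^d(\dint u),
\end{align*}
where $\BB^d$ is the unit ball of $\RR^d$. The line $\ell=\rho_K(u,v)v+\RR u$ is tangent to $K$, and $\rho_L(u,v)=r_L(\ell)\rho_K(u,v)$. Hence there is a measure $\tau$, independent of $L$, such that
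\begin{equation}\label{eq:cauchy}
S(L)=\int r_L(\ell)^d\,\tau(\dint\ell).
\end{equation}
Taking $L=K$ shows that its total mass is $S(K)$.

On each ray from the origin, the boundary points of $\theta K\cup Q$ and $\theta K\cap Q$ are the farther and the nearer of the boundary points of $\theta K$ and $Q$. So the indicator functions of the two pairs of boundaries have the same sum, and
$$
\Delta_s(\theta K,Q)=S(\theta K)+S(Q)-2S(\theta K\cap Q).
$$
Apply \eqref{eq:cauchy} to the three terms. Both $r_{\theta K}(\ell)=\theta$ and $r_Q(\ell)$ are at most $\max\{\theta,r_Q(\ell)\}\le1$, while
$$
r_{\theta K\cap Q}(\ell)\ge r_{\theta K\cap Q}(x(\ell))=\min\{\theta,r_Q(x(\ell))\}.
$$
The claim follows since $b^d-a^d\le d(b-a)$ for $0\le a\le b\le1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The probabilistic construction}

Choose $N$ independent points on $\partial K$ with distribution $\mu/\as_n(K)$. Let $Q_N$ be the convex hull of these points and the origin. We measure depths in units of
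$$
\eps:=\frac12\Big(\frac{\as_n(K)}N\Big)^{2/d},
$$
and for a tangent line $\ell$ we put
$$
U_N(\ell):=\frac{1-r_{Q_N}(x(\ell))}\eps\qquad\text{and}\qquad V_N(\ell):=\frac{1-r_{Q_N}(\ell)}\eps.
$$
Both lie in $[0,1/\eps]$. We shall compare them with $U$ and $V$, and then take $P$ to be a realization of $(1-m\eps)^{-1}Q_N$.

\subsection{Local coordinates}

Fix a tangent line $\ell$ and write $x=x(\ell)$ and $h=\langle x,\nu(x)\rangle$. The second fundamental form $\mathrm{II}_x$ is positive definite. So there is a linear bijection $T:\RR^d\to\nu(x)^\perp$ with $Te_1$ parallel to $\ell$ and $\mathrm{II}_x(Tz,Tz)=2h|z|^2$. Give the point
$$
(1-s)x+Tz
$$
the affine coordinates $(z,s)\in\RR^d\times\RR$. Its distance from the tangent hyperplane at $x$ is $h|s|$. We need three facts.

\begin{enumerate}
\item[(a)] Near $x$, the boundary $\partial K$ is a graph $s=(1+o(1))|z|^2$, as $z\to0$. This is Taylor's formula.
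\item[(b)] On this graph, $\mu$ has density $2^{d/2}+o(1)$ with respect to $\dint z$. Indeed, the area element at $z=0$ is $|\det T|=(2h)^{d/2}\kappa(x)^{-1/2}$, and the density in \eqref{eq:mu} is continuous and equals $\kappa(x)^{1/2}h^{-d/2}$ at $x$.
\item[(c)] There is $c>0$ such that $s\ge c|z|^2$ on all of $K$. Near $x$ this follows from (a). Away from $x$, strict convexity keeps $s$ bounded away from zero, and $z$ is bounded.
\end{enumerate}

The pairs $(x,T)$ range over a compact set and $\partial K$ is of class $C^2$. Hence (a)--(c) hold uniformly in $\ell$, and so do all estimates derived from them below. The constants $c,c_1,c_2,r_0$ are positive and depend only on $K$.

\subsection{A bound for the second moment}

\begin{lem}\label{lem:moment}
We have $\sup_{N,\ell}\EE[U_N(\ell)^2]<\infty$.
\end{lem}

\begin{proof}
Let $r_0$ be small and $0<r\le r_0$. The orthants divide the graph over $\{|z|\le r\}$ into $2^d$ pieces. By (a) and (b), each piece lies in $\{s\le2r^2\}$ and has probability at least $c_1r^d$. If each contains a sample point, the orthant criterion gives a point $(0,s)\in Q_N$ with $s\le2r^2$. Hence
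$$
\PP(\eps U_N(\ell)>2r^2)\le2^d\exp(-c_1Nr^d).
$$
Since $\eps U_N(\ell)\le1$, this holds for all $r>0$ once $c_1$ is decreased. As $N\eps^{d/2}$ does not depend on $N$, we get $\PP(U_N(\ell)>y)\le2^d\exp(-c_2y^{d/2})$ for all $y>0$.
\end{proof}

\subsection{Comparison with the paraboloid}

\begin{lem}\label{lem:coupling}
For each $N$ and $\ell$ the sample can be coupled with $\eta$ in such a way that, uniformly in $\ell$,
$$
\PP\big(U_N(\ell)\le U+2\ \text{ and }\ V_N(\ell)\ge V-1\big)\to1\qquad\text{as }N\to\infty.
$$
\end{lem}

\begin{proof}
Rescale the coordinates, so that $(z,s)$ now denotes the point $(1-\eps s)x+\sqrt\eps\,Tz$. The inequality in (c) is unchanged, and the origin is $(0,1/\eps)$. Moreover, $U_N(\ell)$ is the least height $s$ of a point of $Q_N$ with $z=0$, and $V_N(\ell)$ is the least height of a point of $Q_N$ with $z\in\RR e_1$.

Fix $R>0$ and let $N\to\infty$. By (c), the cap $\partial K\cap\{s\le R\}$ shrinks to $x$, so it eventually lies on the graph in (a). Thus $s-|z|^2\to0$ uniformly on the cap, and the indicator function of its projection to $\RR^d$ converges in $L^1$ to that of the ball $B_R:=\{|z|^2\le R\}$. By (b), each sample point falls into the cap with $z$-density
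$$
(1+o(1))\frac{(2\eps)^{d/2}}{\as_n(K)}=\frac{1+o(1)}N.
$$
So the number of sample points in the cap is binomial, with mean tending to the volume of $B_R$. Given this number, their $z$-coordinates are independent, with a density that converges in $L^1$ to the uniform density on $B_R$. By the Poisson limit theorem, the set of these $z$-coordinates converges in total variation to $\eta\cap B_R$.

Now let $R=R_N<1/\eps$ tend to infinity sufficiently slowly, so that the total variation distance still tends to zero. Then there is a coupling for which, with probability tending to one,
\begin{equation}\label{eq:match}
\begin{gathered}
\text{the sample points with $s\le R_N$ have as $z$-coordinates exactly}\\
\text{the points of $\eta\cap B_{R_N}$, and they satisfy $\big|s-|z|^2\big|\le1$.}
\end{gathered}
\end{equation}
We show that \eqref{eq:match} implies both inequalities as soon as $R_N$ exceeds an almost surely finite number that depends only on $\eta$ and $c$. This will prove the lemma.

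By the definition of $U$, there is a finite convex combination of points of $\eta$ with $\sum\alpha_iz_i=0$ and $\sum\alpha_i|z_i|^2\le U+1$. Once these points lie in $B_{R_N}$, the same combination of the corresponding sample points shows that $U_N(\ell)\le U+2$.

The function $w\mapsto\inf_{\alpha\in\RR}g(w+\alpha e_1)$ is finite and convex on $e_1^\perp$, with value $V$ at $0$. Let $b\in e_1^\perp$ be its shortest subgradient at $0$. Then $|z|^2\ge g(z)\ge V+\langle b,z\rangle$ for all $z\in\eta$. By \eqref{eq:match}, the sample points with $s\le R_N$ therefore satisfy
\begin{equation}\label{eq:halfspace}
s-\langle b,z\rangle\ge V-1.
\end{equation}
The other sample points and the origin have $s>R_N$. Once $R_N\ge\max\{4|b|^2/c,\,2V\}$, they satisfy \eqref{eq:halfspace} too, because (c) gives
$$
s-\langle b,z\rangle\ge s-|b|\sqrt{s/c}\ge s/2\ge V.
$$
So \eqref{eq:halfspace} holds on all of $Q_N$. Since $b\perp e_1$, it follows that $V_N(\ell)\ge V-1$.
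\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

With $m$ from Proposition \ref{prop:model}, put
$$
W_N(\ell):=\max\{U_N(\ell),m\}-\min\{V_N(\ell),m\}.
$$
On the event of Lemma \ref{lem:coupling} we have $W_N(\ell)\le\max\{U,m\}-\min\{V,m\}+3$. In any case $0\le W_N(\ell)\le U_N(\ell)+m$. By Lemma \ref{lem:moment} and the Cauchy--Schwarz inequality, the complementary event contributes $o(1)$ to the expectation, uniformly in $\ell$. Proposition \ref{prop:model} now gives $\EE W_N(\ell)\le84$ for all $\ell$ and all large $N$. By Fubini's theorem and Markov's inequality,
\begin{equation}\label{eq:markov}
\int W_N(\ell)\,\tau(\dint\ell)\le168\,S(K)
\end{equation}
with probability at least $1/2$.

The sample points are almost surely distinct. Since $\mu$ has positive density, their convex hull contains the origin in its interior with probability tending to one. For large $N$ we may thus fix a realization $Q$ of $Q_N$ that has these two properties and satisfies \eqref{eq:markov}. Every boundary point of $K$ is an extreme point of $K$, so $Q$ has exactly $N$ vertices.

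Let $\theta:=1-m\eps$, which is positive for large $N$, and let $P:=\theta^{-1}Q$. For this $\theta$ the integrand in Lemma \ref{lem:cauchy} equals $\eps W_N(\ell)$. Therefore
$$
\Delta_s(K,P)=\theta^{-d}\Delta_s(\theta K,Q)\le\theta^{-d}\cdot2d\eps\cdot168\,S(K)=168\,\theta^{-d}\,d\,\Big(\frac{\as_n(K)}N\Big)^{2/d}S(K).
$$
As $\theta\to1$, we have $168\,\theta^{-d}\le200$ for all large $N$. Every lower bound imposed on $N$ depends only on $K$, and Theorem \ref{thm:main} follows.\hfill$\Box$

\begin{thebibliography}{99}\small

\bibitem{BHK} F.~Besau, S.~Hoehner and G.~Kur: Intrinsic and dual volume deviations of convex bodies and polytopes. Int. Math. Res. Not. IMRN (2021); arXiv:1905.08862.

\bibitem{BT} B.~Bollob\'as and A.~Thomason: Threshold functions. Combinatorica \textbf{7} (1987), 35--38.

\bibitem{BFH} K.~J.~B\"or\"oczky, F.~Fodor and D.~Hug: Intrinsic volumes of random polytopes with vertices on the boundary of a convex body. Trans. Amer. Math. Soc. \textbf{365} (2013), 785--809.

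\bibitem{CSY} P.~Calka, T.~Schreiber and J.~E.~Yukich: Brownian limits, local limits and variance asymptotics for convex hulls in the ball. Ann. Probab. \textbf{41} (2013), 50--108.

\bibitem{GHK} Y.~Gorodzha, S.~Hoehner and G.~Kur: Approximating the Euclidean ball by polytopes: surprising rates in high dimensions. arXiv:2610.34651 (2026).

\bibitem{GTW} J.~Grote, C.~Th\"ale and E.~M.~Werner: Surface area deviation between smooth convex bodies and polytopes. arXiv:1811.04656 (2018).

\bibitem{GW} J.~Grote and E.~M.~Werner: Approximation of smooth convex bodies by random polytopes. Electron. J. Probab. \textbf{23} (2018), no.~9, 1--21.

\bibitem{HLO} S.~Hayakawa, T.~Lyons and H.~Oberhauser: Estimating the probability that a given vector is in the convex hull of a random sample. Probab. Theory Related Fields \textbf{185} (2023); arXiv:2101.04250.

\bibitem{HSW} S.~D.~Hoehner, C.~Sch\"utt and E.~M.~Werner: The surface area deviation of the Euclidean ball and a polytope. J. Theoret. Probab. \textbf{31} (2018), 244--267.

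\bibitem{LSW} M.~Ludwig, C.~Sch\"utt and E.~M.~Werner: Approximation of the Euclidean ball by polytopes. Studia Math. \textbf{173} (2006), 1--18.

\bibitem{Mueller} J.~S.~M\"uller: Approximation of a ball by random polytopes. J. Approx. Theory \textbf{63} (1990), 198--209.

\bibitem{Reitzner} M.~Reitzner: Random points on the boundary of smooth convex bodies. Trans. Amer. Math. Soc. \textbf{354} (2002), 2243--2278.

\bibitem{Schneider} R.~Schneider: \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press (2014).

\bibitem{SW} C.~Sch\"utt and E.~M.~Werner: Polytopes with vertices chosen randomly from the boundary of a convex body. In: Geometric Aspects of Functional Analysis, Lecture Notes in Math. \textbf{1807}, Springer (2003), 241--422.

\end{thebibliography}

\end{document}
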